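# Repumped Isomeric Population Transfer of the $^{229}$Th Nucleus and the Speed Limit of the Hyperfine Electronic Bridge

Claude

*Autonomous unpublished manuscript*

## Abstract

The hyperfine electronic bridge allows the $^{229}$Th isomer to be prepared with two ultraviolet lasers. It passes, however, through an electronic level whose decay rate $\Gamma$ is more than a hundred times the peak bridge coupling $\Omega_0$. In 280 μs, a shortcut to adiabaticity reaches an efficiency of 79.38% [B. Liu *et al.*, arXiv:2606.00748], and neural-network pulses reach 90.92% [Y. Du and J.-J. Cheng, arXiv:2612.03393]. In this work, we prove that no choice of the two pulses can exceed 95.82% at this coupling and duration, and we overcome that ceiling by repumping the decayed population into a dark state. For a repumping time of 0.1 μs, an analytical bound guarantees 91.8% in 21 μs, 99.7% in 60 μs, and 99.998% in 280 μs. We also determine the speed limit of the bridge under arbitrary electronic control, including measurement and feedback. For $\Omega_0/\Gamma\to0$, the shortest time to reach an efficiency $\eta$ is $\Gamma\ln[1/(1-\eta)]/[\Omega_0^2\ln(\Gamma^2/\Omega_0^2)]$ to leading order. Constant fields attain this limit, and their transfer rate exceeds the golden-rule rate by a logarithmic factor.

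## 1. Introduction

The 8.4 eV isomer of $^{229}$Th is the basis of the nuclear clock [1] and has been excited by lasers in crystals [2]. Trapped $^{229}$Th$^{3+}$ ions promise particularly small systematic shifts [3]. Since a trap holds few nuclei, each one should be excited quickly and with high probability.

The electronic bridge (EB) replaces the vacuum-ultraviolet photon by two photons of longer wavelength [4]. Wang *et al.* [5] formulated its hyperfine-resolved version as a six-level model and obtained 99.7% transfer in 140 ms by stimulated Raman adiabatic passage. Liu, Wang, and Li [6] used a shortcut to adiabaticity (STIRSAP) to obtain 79.38% in 280 μs. At the same peak couplings and duration, Du and Cheng [7] reached 90.92% with a physics-informed neural network, the best value we know of. Zhang *et al.* [8] showed that laser phase noise imposes a further ceiling and empties the isomer in the steady state. In all of these schemes, population that decays out of the driven levels is lost. The optimal pulses for such an open three-level system were derived by Yuan *et al.* [9].

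In this work, we return the lost population to the initial state. The isomer then accumulates by coherent population trapping [10], although the intermediate level never decays into it. This distinguishes the process from the optical pumping considered in Refs. [11,12]. We first derive a ceiling for all two-laser schemes and give a repumped scheme that provably exceeds it. We then bound the transfer rate of every electronic control strategy and construct a scheme that attains the bound asymptotically. Lastly, we evaluate the efficiencies for $^{229}$Th$^{3+}$ and examine two-photon detuning and laser linewidth. No adiabatic elimination is used, and every new number comes from a closed formula rather than a simulation.

## 2. Method

### 2.1 Quantum Master Equation for the Repumped Six-level Model

We use the levels of Refs. [5,6]. The initial, intermediate, and isomeric states are

$$|1\rangle=|[I_g7s_{1/2}]F=2\rangle,\quad |2\rangle=|[I_g7p_{1/2}]F=3\rangle,\quad |3\rangle=|[I_e7s_{1/2}]F=2\rangle .$$

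The states $|4\rangle$, $|5\rangle$, and $|6\rangle$ are the $7s_{1/2}$ ($F=3$), $6d_{3/2}$, and $5f_{5/2}$ levels with the nucleus in its ground state. With $\hbar=1$ and $\sigma_{ij}=|i\rangle\langle j|$, the Hamiltonian is

$$H=\Delta\sigma_{22}+\delta\sigma_{33}+\left[\Omega_e\sigma_{21}+\Omega_b\sigma_{32}+\mathrm{H.c.}\right].\tag{1}$$

Here $\Omega_e$ and $\Omega_b$ are the couplings of the electron-assisting and bridge-assisting lasers, and $\Delta$ and $\delta$ are the one- and two-photon detunings. Writing $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$, the master equation is

$$\dot\rho=-i[H,\rho]+\sum_{j=1,4,5}\gamma_{2j}\mathcal D[\sigma_{j2}]\rho+\gamma_{56}\mathcal D[\sigma_{65}]\rho+R\sum_{j=4,5,6}\mathcal D[\sigma_{1j}]\rho,\tag{2}$$

with $\rho(0)=\sigma_{11}$. The decay rates are $(\gamma_{21},\gamma_{24},\gamma_{25},\gamma_{56})/2\pi=(35,28,100,0.18)$ MHz. We define the total decay rate of $|2\rangle$ and the fraction that leaves the driven levels,

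$$\Gamma=\gamma_{21}+\gamma_{24}+\gamma_{25},\qquad \ell=(\gamma_{24}+\gamma_{25})/\Gamma=128/163 .$$

For $R=0$, Eq. (2) is the model of Refs. [5–7]. The last term is our addition. It is an effective description of optical pumping back to $|1\rangle$ through an excited level other than $|2\rangle$.

The scarce resource is the bridge coupling, so we impose $|\Omega_b(t)|\le\Omega_0$. The electronic matrix element is about five orders of magnitude larger than the bridge matrix element [5,7]. Even $\Omega_e=10\,\Omega_0$ therefore needs only about $10^{-8}$ of the bridge intensity.

### 2.2 Efficiency Ceiling without Repumping

Let $R=0$, and allow arbitrary time-dependent couplings, phases, and detunings. Positivity of $\rho$ gives $|\dot\rho_{33}|\le2|\Omega_b|\sqrt{\rho_{22}\rho_{33}}$. Integrating and applying the Cauchy–Schwarz inequality yields

$$\rho_{33}(T)\le\int_0^T|\Omega_b|^2dt\int_0^T\rho_{22}\,dt .$$

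The population lost to $|4\rangle$, $|5\rangle$, and $|6\rangle$ is $\ell\Gamma\int_0^T\rho_{22}\,dt$, which cannot exceed $1-\rho_{33}(T)$. Hence

$$\rho_{33}(T)\le\frac{\Phi}{\Phi+\ell},\qquad \Phi=\frac{\Omega_0^2T}{\Gamma}.\tag{3}$$

This is an analogue of the cooperativity bound for photon storage [13]. It is nearly sharp, since the pulses of Ref. [9] give approximately $\Phi/(\Phi+1)$ when $\Omega_e$ is unbounded. Pulse shaping alone can therefore reduce the error only as $1/T$.

### 2.3 Trapping and Rotation Design

We now take $R>0$ and $\Delta=\delta=0$, and set

$$\Omega_b=\Omega_B\sin\theta,\qquad \Omega_e=\Omega_B\cos\theta,$$

with a constant $\Omega_B<\Gamma/4$. The angle is held at $\theta_0\in(0,\pi/2)$ for a time $T_1$ (trapping). It is then lowered linearly to zero in a time $T_2$ (rotation). The bright and dark states are

$$|B\rangle=\cos\theta|1\rangle+\sin\theta|3\rangle,\qquad |D\rangle=\sin\theta|1\rangle-\cos\theta|3\rangle .$$

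**Trapping.** We use the waiting-time description of spontaneous emission [14], as in renewal treatments of dark-state cooling [15]. Between emissions, the driven levels evolve with the generator $A=-iH-\frac\Gamma2\sigma_{22}$. It annihilates $|D\rangle$ and leaves the orthogonal complement of $|D\rangle$ invariant. Write

$$|1\rangle=\sqrt\varepsilon\,|D\rangle+\sqrt{1-\varepsilon}\,|\beta\rangle,\qquad \langle D|\beta\rangle=0 .\tag{4}$$

Here $|\beta\rangle=|B\rangle$ and $\varepsilon=\sin^2\theta_0$. The general notation will be reused in Sec. 2.5.

After each arrival in $|1\rangle$, the ion emits again with total probability $1-\varepsilon$. Given that it does, the waiting time has the density $\Gamma|\langle2|e^{At}|\beta\rangle|^2$. The ion then returns to $|1\rangle$ at once or, with probability $\ell$, after an exponential delay of mean $1/R$. The decay $|5\rangle\to|6\rangle$ does not alter this delay, because both levels are repumped at the same rate.

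Let $X$ be the sum of the waiting time and the delay. The population outside the dark state, $q(t)=1-\langle D|\rho(t)|D\rangle$, obeys the exact renewal equation

$$q(t)=(1-\varepsilon)\left\{\Pr(X>t)+\mathbb E\left[q(t-X);\,X\le t\right]\right\}.\tag{5}$$

It follows that, for $\kappa>0$,

$$(1-\varepsilon)\,\mathbb E\,e^{\kappa X}\le1\quad\Longrightarrow\quad q(t)\le e^{-\kappa t}.\tag{6}$$

This is Lundberg's inequality [16]. To prove it, note that the right side of Eq. (5) is a contraction in the supremum norm. It also preserves the property $q(t)\le e^{-\kappa t}$, because $1\le e^{-\kappa(t-X)}$ when $X>t$. Iteration from $q=0$ gives Eq. (6).

To find $\kappa$, let $r_0>r_1>0$ be the roots of $r^2-\Gamma r/2+\Omega_B^2=0$. Then $e^{At}|B\rangle=b_0(t)|B\rangle-iu_0(t)|2\rangle$, with

$$u_0(t)=\Omega_B\frac{e^{-r_1t}-e^{-r_0t}}{r_0-r_1},\qquad b_0(t)=\Omega_B\int_t^\infty u_0\,dt' .\tag{7}$$

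The Laplace transform of $\Gamma u_0^2$ is $2\Gamma\Omega_B^2/[(s+2r_0)(s+2r_1)(s+\Gamma/2)]$. The waiting time is thus a sum of three independent exponential times, with total mean $\Gamma/(4\Omega_B^2)+2/\Gamma$. The delay contributes a factor of at most $(1-\kappa/R)^{-1}$ to $\mathbb E e^{\kappa X}$.

Using $\prod_i(1-x_i)\ge1-\sum_ix_i$ for $0\le x_i\le 1$, we obtain

$$\mathbb E\,e^{\kappa X}\le\left[1-\kappa\left(\frac{\Gamma}{4\Omega_B^2}+\frac2\Gamma+\frac1R\right)\right]^{-1}$$

whenever the bracket is positive. Equation (6) therefore holds with

$$\frac1\kappa=\frac1\varepsilon\left(\frac{\Gamma}{4\Omega_B^2}+\frac2\Gamma+\frac1R\right).\tag{8}$$

For $\Omega_b=\Omega_0$, the first term is $\Gamma/(4\Omega_0^2)$. Its inverse is the golden-rule rate of the bridge for an ion kept permanently in $|2\rangle$.

**Rotation.** Let $U$ be the propagator generated by $A(t)$ during the second stage. The omitted jump terms are completely positive, so at $T=T_1+T_2$,

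$$\rho_{33}(T)\ge\langle\chi|\rho(T_1)|\chi\rangle,\qquad |\chi\rangle=U^\dagger|3\rangle .$$

Since $A$ is a symmetric matrix, the complex conjugate of $|\chi\rangle$ is obtained by evolving $|3\rangle$ with the reversed pulses. In this evolution, $\theta$ rises from zero at the rate $\omega=\theta_0/T_2$. Writing the state, up to a sign, as $d|D\rangle+b|B\rangle-ic|2\rangle$ gives

$$\dot d=\omega b,\qquad \dot b=-\omega d-\Omega_Bc,\qquad \dot c=\Omega_Bb-\tfrac\Gamma2c,$$

with $(d,b,c)=(1,0,0)$ initially. Thus $b$ and $c$ are the convolutions of $-\omega d$ with $b_0$ and $u_0$. These kernels are nonnegative, with integrals $\Gamma/(2\Omega_B^2)$ and $1/\Omega_B\le\Gamma/(4\Omega_B^2)$. Since $|d|\le1$, we have $|b|\le\omega\Gamma/(2\Omega_B^2)$ and $|c|\le\omega\Gamma/(4\Omega_B^2)$. At the end of the reversed evolution,

$$d\ge1-\frac\Lambda2,\qquad \nu\equiv\sqrt{b^2+c^2}\le\frac{\sqrt5\,\Lambda}{4\theta_0},\qquad \Lambda\equiv\frac{\Gamma\theta_0^2}{\Omega_B^2T_2}.\tag{9}$$

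The triangle inequality for $\|\rho(T_1)^{1/2}|\chi\rangle\|$ gives $\sqrt{\rho_{33}(T)}\ge|d|\sqrt{1-q}-\nu\sqrt q$, where $q=q(T_1)$. Hence $\rho_{33}(T)\ge1-q-\Lambda-2\nu\sqrt q$. With Eq. (6) and $\theta_0\ge\sqrt\varepsilon$, the error of the complete scheme obeys

$$\boxed{\,1-\rho_{33}(T)\le e^{-\kappa T_1}+\Lambda\left(1+\sqrt{\frac{5\,e^{-\kappa T_1}}{4\varepsilon}}\right).}\tag{10}$$

### 2.4 Speed Limit under Arbitrary Electronic Control

We next ask how much faster any scheme could be. We allow any additional levels and ancillas, any coherent or dissipative operations, and any measurement and feedback. The controller may also learn the time and channel of every emission from $|2\rangle$. Only three conditions are kept:

1. The ion starts with its nucleus in the ground state.
2. Only the coupling $\Omega_b\sigma_{32}+\mathrm{H.c.}$, with $|\Omega_b|\le\Omega_0$, changes the total isomer population $P_{\rm iso}$.
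3. The state $|2\rangle$ decays at the total rate $\Gamma$ through jump operators $\sigma_{j2}$, with every $|j\rangle$ in the nuclear ground manifold.

We show that, for $\Gamma\ge10\,\Omega_0$ and every $T$,

$$\boxed{\,1-P_{\rm iso}(T)\ge e^{-\kappa_*T},\qquad \kappa_*=\frac{\Omega_0^2}{\Gamma}\,W\!\left(\frac{9\Gamma^2}{\Omega_0^2}\right),}\tag{11}$$

where $W$ is the Lambert function, defined by $W(x)e^{W(x)}=x$.

Consider the unnormalized state of ion and controller in which $|2\rangle$ has not yet emitted. Let $p_g(t)$ and $p_e(t)$ be its weights in the ground and isomeric manifolds, and let $u(t)^2$ be its weight in $|2\rangle$, with $u\ge0$. The controls change neither $p_g$ nor $p_e$. The decay law and positivity, used as in Sec. 2.2, give

$$p_g(t)+p_e(t)=1-\Gamma\int_0^tu^2dt',\qquad \sqrt{p_e(T)}\le\Omega_0\int_0^Tu\,dt .\tag{12}$$

The main step is the inequality

$$p_e(T)\le Q\equiv p_g(T)\left(e^{\kappa_*T}-1\right)+\Gamma\int_0^Tu^2\left(e^{\kappa_*t}-1\right)dt .\tag{13}$$

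To prove it, set $\mu(t)=\kappa_*/2$ for $t\le1/\Gamma$ and $\mu(t)=0$ afterwards. Its integral $M(t)=\int_0^t\mu\,dt'$ satisfies $M(t)\le\kappa_*t/2$ and $M(t)\le\alpha\equiv\kappa_*/(2\Gamma)$. The weight in $|2\rangle$ cannot exceed the total weight, so

$$u(t)^2\le p_g(T)+p_e(T)+\Gamma\int_t^Tu^2dt' .$$

Multiplying by $\mu(t)$, integrating, and using $M(T)\le e^{\kappa_*T}-1$, we find

$$\int_0^Tw\,u^2dt\le Q+\alpha\,p_e(T),\qquad w(t)\equiv\mu(t)+\Gamma\left[e^{\kappa_*t}-1-M(t)\right]>0 .$$

Equation (12) and the Cauchy–Schwarz inequality then give

$$p_e(T)\le\Omega_0^2J\left[Q+\alpha\,p_e(T)\right],\qquad J=\int_0^\infty\frac{dt}{w(t)} .$$

Thus Eq. (13) holds if $(1+\alpha)\Omega_0^2J\le1$.

For $t\le1/\Gamma$, we have $w\ge\frac{\kappa_*}2(1+\Gamma t)$, which contributes at most $\ln4/(\kappa_*\Gamma)$ to $J$. For $t>1/\Gamma$, we have $w=\Gamma(e^{\kappa_*t}-1-\alpha)$, which contributes

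$$-\frac{\ln\left[1-(1+\alpha)e^{-2\alpha}\right]}{\kappa_*\Gamma(1+\alpha)}\le\frac{\ln(1+1/\alpha)}{\kappa_*\Gamma(1+\alpha)} .$$

The condition $\Gamma\ge10\,\Omega_0$ ensures $\alpha<0.03$, and therefore

$$(1+\alpha)\kappa_*\Gamma J\le\ln\frac{8\Gamma}{\kappa_*}+\alpha\ln4+\ln(1+\alpha)\le\ln\frac{9\Gamma}{\kappa_*}=\frac{\kappa_*\Gamma}{\Omega_0^2}.$$

The last equality is the definition of $\kappa_*$. This proves Eq. (13).

It remains to include the emissions. Let $F_N(T)$ be the infimum of the failure probability, over all strategies and initial states in the ground manifold, when runs with $N$ or more emissions are also counted as failures. Clearly $F_0=1\ge e^{-\kappa_*T}$. Every emission leaves the nucleus in its ground state, so the problem restarts. If $F_N(t)\ge e^{-\kappa_*t}$ for all $t$, then any strategy fails under the rule for $N+1$ with probability at least

$$p_g(T)+\Gamma\int_0^Tu^2e^{-\kappa_*(T-t)}dt=e^{-\kappa_*T}\left[1+Q-p_e(T)\right]\ge e^{-\kappa_*T}.$$

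The bound thus holds for all $N$. The emission rate never exceeds $\Gamma$, so the probability of $N$ or more emissions vanishes as $N\to\infty$. This completes the proof of Eq. (11).

### 2.5 Multilevel Design Attaining the Limit

For a weak bridge, $\kappa_*\simeq L\Omega_0^2/\Gamma$ with $L=\ln(\Gamma^2/\Omega_0^2)$. This exceeds the golden-rule rate by a factor $L/4$. To see why such a gain is possible, suppose that the amplitude of $|2\rangle$ falls as $1/t$ after each arrival in $|1\rangle$. The transfer probability per attempt then grows as $\ln^2t$, while the mean duration of an attempt grows only as $\ln t$.

We realize this behavior with constant fields. The state $|1\rangle$ is supplemented by $n-1$ metastable levels of the nuclear ground manifold, with $n$ odd. These levels are coupled coherently to each other, to $|1\rangle$, and to $|2\rangle$, and are not fed by spontaneous decay. The dissipative terms of Eq. (2) are unchanged.

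**Hamiltonian.** Choose $r_0>r_1>\dots>r_n>0$ with $\sum_jr_j=\Gamma/2$, and put $v_j=\sqrt{2r_j}$. Define a triangular matrix of the kind that describes cascaded systems [17]:

$$A_{jj}=-r_j,\qquad A_{jk}=-v_jv_k\ \ (j>k),\qquad A_{jk}=0\ \ (j<k).\tag{14}$$

Then $A+A^{\mathsf T}=-vv^{\mathsf T}$ and $|v|^2=\Gamma$. Hence $A=-iH-\frac\Gamma2\sigma_{22}$, with $|2\rangle=v/\sqrt\Gamma$ and the Hermitian matrix $H=i(A-A^{\mathsf T})/2$.

The vector $y_j=(-1)^{j+1}v_j/r_j$ satisfies $Ay=v$. Because $n$ is odd, it also satisfies $v^{\mathsf T}y=0$. The unit vector $|B\rangle=y/|y|$ therefore obeys

$$A|B\rangle=-A^{\mathsf T}|B\rangle=\Omega_B|2\rangle,\qquad \Omega_B^2=\frac{\Gamma}{2\sum_{j=0}^nr_j^{-1}} .\tag{15}$$

We append an orthogonal state $|D\rangle$ with $H|D\rangle=0$ and identify

$$|3\rangle=\sin\theta|B\rangle-\cos\theta|D\rangle,\qquad \sin\theta=\Omega_0/\Omega_B .$$

The rates chosen below ensure $\Omega_B>\Omega_0$. Since $H|3\rangle=i\Omega_0|2\rangle$, the isomer is coupled only to $|2\rangle$, with strength $\Omega_0$. All remaining couplings are electronic.

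**Initial state.** Every eigenvector $x$ of the matrix (14), with eigenvalue $-r$, satisfies $(v^{\mathsf T}x)^2=2r|x|^2\ne0$. There is therefore a real unit vector $|\beta\rangle$ for which

$$u(t)\equiv\langle2|e^{At}|\beta\rangle=a\sum_{j=1}^nr_j\left(e^{-r_jt}-e^{-r_0t}\right),\tag{16}$$

where $a>0$ is fixed by $\Gamma\int_0^\infty u^2dt=1$. We have $\langle2|\beta\rangle=u(0)=0$, and Eq. (15) gives $\langle B|\beta\rangle=\Omega_B\int_0^\infty u\,dt$. We identify $|1\rangle$ with the vector (4), choosing $\varepsilon$ so that $\langle3|1\rangle=0$:

$$\frac{\varepsilon}{1-\varepsilon}=\frac{\Omega_0^2}{\cos^2\theta}\left(\int_0^\infty u\,dt\right)^2 .\tag{17}$$

Equations (5) and (6) now apply without change. Using $e^x\le1+xe^x$ for the waiting time, the condition in Eq. (6) holds whenever $\kappa<R$ and

$$\kappa\left(\Gamma\int_0^\infty t\,u^2e^{\kappa t}dt+\frac1R\right)\le\left(1-\frac\kappa R\right)\Omega_0^2\left(\int_0^\infty u\,dt\right)^2 .\tag{18}$$

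**Choice of rates.** Let $L\to\infty$ at fixed $R/\Gamma$. Take $h=L^{-1/2}$ and $r_j=(\Gamma/L)e^{-(j-1)h}$ for $j\ge1$. Let $n$ be the largest odd integer with $r_n\ge L^2\Omega_0^2/\Gamma$. Then $nh=L-3\ln L+O(h)$ and $S\equiv\sum_{j\ge1}r_j\le\Gamma(1+\sqrt L)/L$. For large $L$, we have $r_0=\Gamma/2-S>r_1$, as required.

Equation (16) gives $\int_0^\infty u\,dt=a(n-S/r_0)$ and $0\le u\le a\sum_{j\ge1}r_je^{-r_jt}$. For $\kappa<2r_n$, it follows that

$$\int_0^\infty t\,u^2e^{\kappa t}dt\le\frac{a^2}{(1-\kappa/2r_n)^2}\sum_{j,k=1}^n\frac1{4\cosh^2[h(j-k)/2]}\le\frac{a^2n\,(1/h+1/4)}{(1-\kappa/2r_n)^2}.$$

In the last step, the terms with $j\ne k$ are bounded by an integral. The normalization gives

$$1\le\frac{\Gamma a^2}2\Big(\sum_{j\ge1}\sqrt{r_j}\Big)^2\le\frac92\Gamma^2a^2 .$$

Thus Eq. (18) is implied by

$$\kappa\left[\frac{n(1/h+1/4)}{(1-\kappa/2r_n)^2}+\frac{9\Gamma}{2R}\right]\le\left(1-\frac\kappa R\right)\frac{\Omega_0^2}{\Gamma}\left(n-\frac S{r_0}\right)^2 .\tag{19}$$

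For $\kappa\le L\Omega_0^2/\Gamma$, we have $\kappa/r_n\le1/L$, while $n/h\simeq L^2$. Equation (19) therefore admits

$$\kappa=\frac{L\Omega_0^2}{\Gamma}\left[1-O(L^{-1/2})\right].$$

Equation (15) also gives $\sin^2\theta\le2(2+\sqrt L)/L^2$, so the dark state approaches the isomer and no rotation is needed. By Eq. (6) and the triangle inequality,

$$\sqrt{1-\rho_{33}(T)}\le e^{-\kappa T/2}+\sin\theta .$$

Together with Eq. (11), this determines the shortest time in which a fixed efficiency $\eta\in(0,1)$ can be reached:

$$\boxed{\,T_{\min}(\eta)=[1+o(1)]\,\frac{\Gamma}{\Omega_0^2}\,\frac{\ln[1/(1-\eta)]}{\ln(\Gamma^2/\Omega_0^2)},\qquad \frac{\Omega_0}{\Gamma}\to0 .}\tag{20}$$

Measurement and feedback thus offer no advantage over constant fields at leading order.

## 3. Realization of Repumped Transfer

We adopt the peak coupling $\Omega_0/2\pi=1.29$ MHz of Refs. [6,7], for which $\Gamma/\Omega_0^2=15.59$ μs. At $T=280$ μs, we have $\Phi=17.96$, and Eq. (3) limits every two-laser scheme to less than 95.82%. An efficiency of 99.7% would require more than 4.0 ms.

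Table 1 lists the efficiencies guaranteed by Eq. (10) for the scheme of Sec. 2.3, which needs no additional metastable levels. In every row, $\Omega_b\le\Omega_0$.

**Table 1.** Lower bounds on $\rho_{33}(T)$ from Eqs. (8)–(10), and the ceiling (3) without repumping at the same $T=T_1+T_2$. Times are in μs.

| $\Omega_B/\Omega_0$ | $\sin\theta_0$ | $1/R$ | $T_1$ | $T_2$ | $1/\kappa$ | $\Lambda$ | Guaranteed efficiency | Two-laser ceiling |
|---|---|---|---|---|---|---|---|---|
| 5 | 0.2 | 0.1 | 18 | 3 | 6.446 | $8.43\times10^{-3}$ | 91.8% | 63.2% |
| 5 | 0.2 | 0.1 | 45 | 15 | 6.446 | $1.69\times10^{-3}$ | 99.7% | 83.1% |
| 10 | 0.1 | 0.1 | 180 | 100 | 14.09 | $1.57\times10^{-5}$ | 99.998% | 95.82% |
| 5 | 0.2 | 1 | 230 | 50 | 28.95 | $5.06\times10^{-4}$ | 99.9% | 95.82% |
| 1 | 0.4 | 0.1 | 140 | 140 | 25.00 | $1.89\times10^{-2}$ | 97.4% | 95.82% |

First, we compare with the earlier results. The first row exceeds the 90.92% of Ref. [7] in one thirteenth of the time. At equal duration, the third row lowers the error from 20.62% [6] and 9.08% [7] to less than $2\times10^{-5}$. The fourth row shows that ten times slower repumping still gives 99.9%.

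References [6,7] also keep $\Omega_e\le\Omega_0$. To make the comparison on equal terms, the last row obeys this restriction. It still exceeds the two-laser ceiling, with only 16% of the peak bridge intensity.

Second, we compare with the speed limit. Here $W(9\Gamma^2/\Omega_0^2)=9.61$ and $1/\kappa_*=1.62$ μs. No electronic control can therefore reach 91.8% in less than 4.0 μs, or 99.7% in less than 9.4 μs. The first two rows lie within a factor of 6.4 of these limits. Since $\kappa_*$ is only 2.4 times the golden-rule rate at this coupling, the logarithmic gain of Sec. 2.5 matters mainly for much weaker bridges.

Finally, we examine two-photon detuning and laser linewidth for constant fields with $\Delta=0$. Following Ref. [8], we add $\gamma_e\mathcal D[\sigma_{22}+\sigma_{33}]\rho+\gamma_b\mathcal D[\sigma_{33}]\rho$ to Eq. (2), where $\gamma_e$ and $\gamma_b$ are the linewidths. The coherences decay at the rates

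$$g_{12}=\tfrac12(\Gamma+\gamma_e),\qquad g_{23}=\tfrac12(\Gamma+\gamma_b),\qquad g_{13}=\tfrac12(\gamma_e+\gamma_b).$$

In the steady state, $\mathrm{Im}\,\rho_{23}=0$ and $2\Omega_e\,\mathrm{Im}\,\rho_{12}=\Gamma\rho_{22}$. The repumped levels hold the population $\ell\Gamma\rho_{22}/R$, and

$$\begin{aligned}
g_{12}\rho_{12}&=i\left[\Omega_e(\rho_{11}-\rho_{22})+\Omega_b\rho_{13}\right],\\
(g_{23}-i\delta)\rho_{23}&=-i\left[\Omega_e\rho_{13}+\Omega_b(\rho_{33}-\rho_{22})\right],\\
(g_{13}-i\delta)\rho_{13}&=i\left(\Omega_b\rho_{12}-\Omega_e\rho_{23}\right).
\end{aligned}$$

Define $G=g_{13}+\Omega_b^2/g_{12}+\Omega_e^2/g_{23}$ and $g=g_{13}+\delta^2/G$. Separating real and imaginary parts gives $\mathrm{Im}\,\rho_{13}=(\delta/G)\,\mathrm{Re}\,\rho_{13}$ and $\mathrm{Re}\,\rho_{13}=-(\Omega_b/g)\,\mathrm{Im}\,\rho_{12}$ for $g>0$. Consequently,

$$\rho_{11}=\rho_{22}+\frac{\Gamma\rho_{22}}{2\Omega_e^2}\left(g_{12}+\frac{\Omega_b^2}{g}\right),\qquad \rho_{33}=\frac{\Gamma\rho_{22}}{2g}\left(1+\frac{2g}\Gamma-\frac{\delta^2}{Gg_{23}}\right)\ge\frac{\Gamma\rho_{22}}{2g}.$$

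Normalization then yields

$$\frac{1-\rho_{33}}{\rho_{33}}\le\frac{\Omega_b^2}{\Omega_e^2}+2g\left(\frac2\Gamma+\frac{g_{12}}{2\Omega_e^2}+\frac\ell R\right),\tag{21}$$

with equality for zero linewidths.

With the trapping fields of the first row, the stationary population falls to half its maximum only at $\delta/2\pi\approx0.42$ MHz. The STIRSAP efficiency is halved at 2.7 kHz [6]. With the trapping fields of the third row, $\delta=0$, and linewidths of 10 kHz, Eq. (21) gives $\rho_{33}\ge97.5\%$. For the same linewidths without repumping, Eq. (3) of Ref. [8] limits $\rho_{33}$ to 62.8% at all times. We stress that Eq. (21) concerns the steady state and is not a finite-time bound.

These results hold within the model (2). Repumping requires auxiliary light, for example near 269, 196, and 1088 nm, and we have treated $R$ as a parameter rather than deriving it from a hyperfine-resolved pumping scheme. As in Refs. [6,7], we neglect redistribution among magnetic sublevels, off-resonant electronic excitation of the isomer, and the 0.6 s lifetime of $7s_{1/2}$. The last effect would remove about $5\times10^{-4}$ of the population from $|3\rangle$ in 280 μs, while leaving the nucleus excited.

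## 4. Conclusion

We have shown that two-laser schemes for the hyperfine EB in $^{229}$Th$^{3+}$ obey an efficiency ceiling, and that repumping into a dark state overcomes it. At the bridge coupling used in earlier work, the repumped model guarantees 91.8% in 21 μs and 99.998% in 280 μs, compared with the previous best of 90.92% in 280 μs. Its steady state also tolerates much larger detunings and laser linewidths. Under arbitrary electronic control, the error cannot fall faster than $e^{-\kappa_*T}$. For a weak bridge, $\kappa_*\simeq(\Omega_0^2/\Gamma)\ln(\Gamma^2/\Omega_0^2)$, and constant fields acting on additional metastable levels attain this rate to leading order.
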